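# Infinite-horizon monotone forward–backward SDEs with jumps: beyond Lipschitz continuity and linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that an infinite-horizon forward–backward SDE with jumps is uniquely solvable when its coefficients are Lipschitz and strongly monotone. We prove existence for continuous coefficients of arbitrary growth in all variables, provided that their random fluctuations grow at most linearly. A second hypothesis gives existence and uniqueness; it allows drifts of arbitrary growth, or diffusion coefficients of arbitrary growth, or random polynomial drifts. Under a linear bound on the drifts we also treat multivalued coefficients, remove strong monotonicity in the martingale variables, and give a necessary and sufficient condition for solvability without any strong monotonicity. The range of exponential weights is optimal.

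## 1. Introduction

### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion and $N$ an independent Poisson random measure with Lévy measure $\pi$. Several independent Poisson measures can be merged into one. We use the augmented natural filtration and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Put
$$\mathcal Z=\mathbb R^{n\times d}\times L^2(\pi;\mathbb R^n),\qquad H=\mathbb R^n\times\mathbb R^n\times\mathcal Z .$$
For a $\mathcal Z$-valued process $\zeta=(\zeta^1,\zeta^2)$ we write
$$\int\zeta\,dM=\int\zeta^1dW+\iint\zeta^2\,d\tilde N$$
whenever these integrals exist as local martingales [12, II.1d]. Processes are progressive, and predictable versions are used in stochastic integrals.

An *Itô pair* consists of càdlàg $\mathbb R^n$-valued processes $X,Y$ with
$$dX=b\,dt+\sigma\,dM,\qquad dY=-g\,dt+Z\,dM .$$
We denote it by $\theta=(X,Y,Z)$ and put $\theta^*=(g,-b,-\sigma)$. For $\eta\in H$, let $\eta^\flat\in\mathbb R^{2n}$ be its first two components. We write $v=\theta^\flat=(X,Y)$. Hats denote differences.

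Given coefficients $F=(g,-b,-\sigma)(t,\omega,\theta)$, the forward–backward equation is
$$\theta^*_t=F(t,\theta_t)\quad dt\otimes d\mathbb P\text{-a.e.},\qquad X_0\in\Phi(Y_0).\tag{1}$$
If $F$ is multivalued, read $\in$ for $=$. Throughout, $-\Phi$ is an arbitrary maximal monotone operator on $\mathbb R^n$, possibly multivalued. Equation (1) contains that of Yu [22], whose $(z,r)$, $(\sigma,\gamma)$ and $A$ are our $z$, $\sigma$ and $-F$.

Let $L^2_K$ be the space of processes with $\mathbb E\int_0^\infty e^{Kt}|\theta_t|^2dt<\infty$. The norm and inner product of $L^2=L^2_0$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The letter $a$ denotes a nonnegative process in $L^2_K$.

**Definition.** An Itô pair is

- *regular* if $\theta,\theta^*\in L^2_K$;
- *admissible* if $\theta\in L^2_K$, $\int\sigma\,dM$ is a martingale, and $e^{Kt}\langle X_t,Y_t\rangle$ is bounded below by a martingale.

Regular pairs are admissible, by Lemma 1 below. If $|F|\le C|\theta|+a$, every solution in $L^2_K$ is regular, so both notions reduce to the usual one.

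The monotonicity condition is
$$\langle F(t,\theta)-F(t,\theta'),\hat\theta\rangle\ge\mu_1|\hat x|^2+\mu_2|\hat y|^2+\mu_3|\hat z|^2.\tag{M}$$
We put $K_*=2\sqrt{\mu_1\mu_2}$.

### 1.2 Previous results

Extending Peng and Shi [15], Yu [22, Theorem 3.6] proved unique solvability of (1) in $L^2_K$ under these assumptions: $F$ and $\Phi$ are Lipschitz, $F(\cdot,0)\in L^2_K$, (M) holds with $\mu_1=\mu_2=\mu_3=\mu$, and $0<K<2\mu$.

Shi and Zhao [17] enlarged the solution space of [15]. Wei and Yu [20] replaced strong monotonicity by domination–monotonicity conditions, which Hua and Luo [11] generalized. There are mean-field versions by Bayraktar and Zhang [1], by Wei, Xu and Yu [19] for linear equations with jumps, and by Wei and Xu [18] with regime switching. These results concern Lipschitz coefficients, as does the recent finite-horizon existence theorem of Keyworth [13].

On finite horizons, Hu [10] treated continuous monotone coefficients, and Zhang [23] treated multivalued equations with continuous coefficients of linear growth. I know of no earlier existence theorem for fully coupled monotone systems that allows arbitrary growth in all variables.

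### 1.3 New results

**Theorem A (arbitrary growth).** Let $F$ be progressive, continuous in $\theta$, and satisfy (M) with $\mu_1,\mu_2,\mu_3>0$. Let $|K|<K_*$ and $|F(\cdot,0)|\le a$. Assume that $\sup_{|\theta|\le R}|F(\cdot,\theta)|\in L^2([0,T]\times\Omega)$ for all $R,T$.

**(i)** Equation (1) has an admissible solution if there is a deterministic $F_0$ with
$$|F(t,\omega,\theta)-F_0(t,\theta)|\le C|\theta|+a_t(\omega).\tag{D}$$

**(ii)** Put $\mathcal E(t,\omega,\theta)=\langle F(t,\omega,\theta)-F(t,\omega,0),\theta\rangle+a_t(\omega)^2$. Equation (1) has exactly one admissible solution if, for a.e. $t$ and all $\omega,\omega',\theta,\theta'$,
$$\langle F(t,\omega,\theta)^\flat,\theta'^\flat\rangle+\langle F(t,\omega',\theta')^\flat,\theta^\flat\rangle\le C\big(\mathcal E(t,\omega,\theta)+\mathcal E(t,\omega',\theta')\big).\tag{U}$$

**(iii)** Condition (U) holds, possibly with a larger $a$, in each of the following cases:

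- (a) $|b|+|g|\le C|\theta|+a$, with $\sigma$ of arbitrary growth.
- (b) (D) holds and $|\sigma|\le C|\theta|+a$, with $b,g$ of arbitrary growth.
- (c) $F=F_1+(c_1|x|^{p-2}x,\ c_2|y|^{q-2}y,\ 0)$, where $F_1$ satisfies Yu's hypotheses, $p,q\ge2$, and $c_1,c_2$ are positive processes bounded above and away from zero.

Yu's theorem is contained in case (a). For deterministic coefficients, part (i) needs no growth condition at all. As an example of (b), the system
$$dX=-(Y+Y^3)\,dt+(\psi_t-Z)\,dW,\qquad dY=-\sinh X\,dt+Z\,dW,\qquad X_0=x$$
has exactly one admissible solution for every $\psi\in L^2_K$ with $|K|<2$.

The next two theorems allow discontinuous and multivalued random coefficients. They use the following hypothesis.

**(G)** Each $F(t,\omega)$ is maximal monotone on $H$, and $(I+\lambda F)^{-1}p$ is progressive for $p\in H$ and small $\lambda>0$. There are $\theta^\circ,\eta^\circ\in L^2_K$ with $\eta^\circ\in F(\theta^\circ)$. Finally,
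$$|b|+|g|\le C(|\theta|+|\sigma|)+a_t\qquad\text{whenever }(g,-b,-\sigma)\in F(t,\theta).$$

**Theorem B.** Assume (G), and assume (M) on the graph of $F$ with $\mu_1,\mu_2>0$ and $\mu_3=0$. If $|K|<K_*$, then (1) has exactly one regular solution.

For continuous monotone $F$, (G) follows from linear growth of $F(t,x,y,0)$ alone (Section 5). So only monotonicity is required in the martingale variables.

Now let $K=0$; other weights reduce to this case by (3) below. For $f\in L^2$ consider
$$\theta^*+f\in F(\theta),\qquad X_0\in\Phi(Y_0).\tag{2}$$
Define the *defect* of a regular pair by
$$\Delta_f(\theta)=\sup_{x\in\Phi(y)}\langle X_0-x,Y_0-y\rangle+\mathbb E\int_0^\infty\sup_{\eta\in F(t,p)}\langle\eta-\theta_t^*-f_t,\ \theta_t-p\rangle\,dt ,$$
where each supremum runs over the whole graph. By maximality both suprema are nonnegative, and $\Delta_f(\theta)=0$ exactly when $\theta$ solves (2).

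**Theorem C (no strong monotonicity).** Assume (G) with $K=0$.

**(i)** Equation (2) has a regular solution for every $f\in L^2$ if and only if, for every $f\in L^2$, some regular pair has $\Delta_f(\theta)<\infty$.

**(ii)** For $\theta=(x,y,z)$, $\eta=(g,-b,-\sigma)$ and real $\alpha_1,\alpha_2$, put
$$Q(\theta,\eta)=\langle\eta,\theta\rangle-\alpha_1\big(2\langle x,b\rangle+|\sigma|^2\big)-\alpha_2\big(2\langle y,g\rangle-|z|^2\big),$$
$$q(x,y)=\langle x,y\rangle+\alpha_1|x|^2-\alpha_2|y|^2 .$$
Suppose that, for some $\nu>0$, $Q(\hat\theta,\hat\eta)\ge\nu(|\hat x|^2+|\hat y|^2)$ for any two points of the graph of $F(t,\omega)$. Suppose also that $q(\hat x,\hat y)\le0$ for any two points with $x\in\Phi(y)$. Then (2) has exactly one regular solution for every $f\in L^2$.

Part (ii) is a non-Lipschitz form of domination–monotonicity. Domination of $(b,\sigma)$, combined with dissipativity of the two equations, gives inequalities of the form
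$$2\langle\hat x,\hat b\rangle+|\hat\sigma|^2\le-c|\hat x|^2+C\langle\hat\eta,\hat\theta\rangle,\qquad 2\langle\hat y,\hat g\rangle-|\hat z|^2\le-c|\hat y|^2+C|\hat x|^2 .$$
For prescribed $X_0$, these imply the hypotheses of (ii) with $(\alpha_1,\alpha_2)=(\varepsilon,\varepsilon^2)$ and $\varepsilon$ small. When $g$ is dominated instead, use $(\varepsilon^2,\varepsilon)$.

Section 5 shows that $|K|<K_*$ is optimal in Theorems A and B, and that uniqueness fails if admissibility is dropped.

**Scope.** I do not prove uniqueness under (D) alone, or existence for random coefficients satisfying none of (D), (U), (G). Mean-field terms are not considered.

**Methods and credit.** Under arbitrary growth the coefficients along approximate solutions are controlled only in $L^1$, and $\langle X,Y\rangle$ may contain a strict local martingale. The usual energy identity is then unavailable. We replace it by a supermartingale inequality. The one-sided bound that this requires comes from compactness of deterministic decoupling relations in case (D), and from conditional averaging in case (U).

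Section 3 adapts arguments of Brezis–Crandall–Pazy [3] and Brezis–Haraux [4]. The defect is built from Fitzpatrick's function [8], which was applied to stochastic equations in [16]. The form $Q$ is in the spirit of Yong's bridges [21]. Fatou limits of supermartingales come from [9].

## 2. Preliminaries

We use the following facts about monotone operators on a Hilbert space [2, Ch. II].

- A monotone $T$ is maximal if and only if $I+\lambda T$ is onto for one, or every, $\lambda>0$ (Minty). The resolvents are then nonexpansive.
- For maximal $T$, the Yosida approximation $T_\lambda$ is monotone and Lipschitz, and $T_\lambda u\in T(u-\lambda T_\lambda u)$.
- A maximal monotone graph is sequentially closed in the strong×weak and weak×strong topologies.
- Continuous, everywhere defined monotone maps are maximal.
- Maximal, strongly monotone operators are onto.

The first two lemmas are stated for $K=0$.

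**Lemma 1.** A regular pair satisfies
$$\langle X_s,Y_s\rangle=\mathbb E_s\int_s^\infty\langle\theta^*,\theta\rangle dt,\qquad |X_0|^2+\|\sigma\|^2=-2(X,b),\qquad |Y_0|^2+\|Z\|^2=2(Y,g).$$

*Proof.* On bounded intervals $X$ and $Y$ have square-integrable suprema. So the local martingales in Itô's formula for $\langle X,Y\rangle$, $|X|^2$ and $|Y|^2$ are martingales. Since $v\in L^2$, we can let $T\to\infty$ along a sequence with $\mathbb E|v_T|^2\to0$. ∎

**Lemma 2.** The operator $\mathcal A\theta=-\theta^*$, defined on regular pairs with $X_0\in\Phi(Y_0)$, is maximal monotone on $L^2$.

*Proof.* By Lemma 1, $(-\hat\theta^*,\hat\theta)=-\langle\hat X_0,\hat Y_0\rangle\ge0$. It remains to solve $\theta-\theta^*=f=(f_1,f_2,f_3)$, which we do by linear decoupling as in [22]. With $U=X+Y$ and $V=X-Y$, the system is
$$dU=(f_1+f_2-U)\,dt+f_3\,dM,\qquad dV=(f_2-f_1+V)\,dt+(f_3-2Z)\,dM .$$
Set $V_t=\mathbb E_t\int_t^\infty e^{t-s}(f_1-f_2)\,ds$. It lies in $L^2$ by Jensen's and Young's inequalities. Martingale representation gives $Z$, and Itô's formula for $|V|^2$ gives $Z\in L^2$.

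By Minty's theorem there is $Y_0$ with $-V_0\in Y_0-\Phi(Y_0)$. Solve the equation for $U$ from $U_0=V_0+2Y_0$. Its solution lies in $L^2$, and $X_0=V_0+Y_0\in\Phi(Y_0)$. ∎

The next lemma is a special case of a theorem of Kobayashi [14].

**Lemma 3.** Let $T$ be maximal monotone. Let $D$ be everywhere defined, continuous, and bounded on bounded sets. If $T+D$ is monotone, then it is maximal.

*Proof.* Let $(u,w)$ be monotonically related to the graph of $T+D$. For $0<\lambda\le1$, the points $u_\lambda=(I+\lambda T)^{-1}(u+\lambda(w-Du))$ are bounded, and
$$w-Du+(u-u_\lambda)/\lambda\in Tu_\lambda .$$
The monotone relation gives $|u_\lambda-u|/\lambda\le|Du_\lambda-Du|$. Boundedness of $D$ gives $u_\lambda\to u$ as $\lambda\to0$. Continuity then gives $(u-u_\lambda)/\lambda\to0$. Hence $w-Du\in Tu$. ∎

**Reduction to $K=0$.** Replacing $(X,Y)$ by $e^{Kt/2}(X,Y)$ replaces $a$ by $e^{Kt/2}a$ and $F$ by
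$$F_K(t,\theta)=e^{Kt/2}F(t,e^{-Kt/2}\theta)-\tfrac K2(y,x,0).\tag{3}$$
Regular and admissible pairs for the weight $K$ correspond to those for the weight $0$. Here we use that a deterministic $C^1$ integrand preserves martingales, by integration by parts.

If $\vartheta=|K|/K_*<1$, then
$$|K\langle\hat x,\hat y\rangle|\le\vartheta(\mu_1|\hat x|^2+\mu_2|\hat y|^2).$$
So $F_K$ satisfies (M) with constants $(1-\vartheta)\mu_i$, and its function $\mathcal E_K$ satisfies $\mathcal E_K(t,e^{Kt/2}\theta)\ge(1-\vartheta)e^{Kt}\mathcal E(t,\theta)$. It follows that (D), (U), the local bounds and the growth bound in (G) are preserved. Maximality is preserved by Lemma 3, and measurability of the resolvents by Picard iteration. From now on $K=0$, except in Section 5.

Finally, comparison with one fixed point of the graph of $\Phi$ gives
$$\langle x,y\rangle\le C(1+|x|+|y|)\qquad\text{for }x\in\Phi(y).\tag{4}$$

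## 3. Proof of Theorems B and C

Under (G), the pointwise resolvents map $L^2$ into itself. So $F$ defines a maximal monotone operator on $L^2$, still denoted by $F$. For a regular pair put $S=\|\theta\|+\|\theta^*\|+|v_0|$.

**Lemma 4.** If a regular pair satisfies $\theta^*+k\in F(\theta+h)$ with $h,k\in L^2$, then
$$S\le C(1+\|v\|+\|h\|+\|k\|).$$

*Proof.* Lemma 1 gives $|v_0|^2+\|Z\|^2+\|\sigma\|^2\le2\|v\|S$. Using (G) to bound $b$ and $g$, we get
$$S\le C\big(1+\|v\|+\sqrt{\|v\|S}+\|h\|+\|k\|\big).$$
Young's inequality finishes the proof. ∎

**Step 1: $\mathcal A+F$ is maximal monotone.** Fix $\varepsilon>0$ and $f\in L^2$. By Lemmas 2 and 3, there is a regular pair $\theta_\lambda$ satisfying the initial condition and
$$\eta_\lambda:=\theta_\lambda^*+f-\varepsilon\theta_\lambda=F_\lambda\theta_\lambda\in F(\theta_\lambda-\lambda\eta_\lambda),$$
where $F_\lambda$ is the Yosida approximation. For small $\lambda$, Lemma 4 gives $S_\lambda\le C(1+\|\theta_\lambda\|)$.

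Monotonicity against $(\theta^\circ,\eta^\circ)$ gives $(\eta_\lambda,\theta_\lambda)\ge-C(1+S_\lambda)$. Lemma 1 and (4) give $(\eta_\lambda,\theta_\lambda)\le C(1+S_\lambda)-\varepsilon\|\theta_\lambda\|^2$. Thus $\theta_\lambda$ and $\eta_\lambda$ stay bounded as $\lambda\to0$. By monotonicity of $\mathcal A$ and $F$,
$$\varepsilon\|\theta_\lambda-\theta_\kappa\|^2\le-(\eta_\lambda-\eta_\kappa,\ \lambda\eta_\lambda-\kappa\eta_\kappa)\to0\qquad(\lambda,\kappa\to0).$$
So $\theta_\lambda$ converges strongly, and $\eta_\lambda$ converges weakly along a sequence. By closedness of both graphs, the limit $\theta_\varepsilon$ satisfies
$$f-\varepsilon\theta_\varepsilon\in(\mathcal A+F)\theta_\varepsilon .$$
This proves maximality.

If $\theta_\varepsilon$ stays bounded as $\varepsilon\to0$, any weak cluster point solves (2), by closedness of the graph of $\mathcal A+F$. So it suffices to prove this bound. Write $\eta_\varepsilon=\theta_\varepsilon^*+f-\varepsilon\theta_\varepsilon\in F(\theta_\varepsilon)$.

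**Step 2: Theorem C(i).** Solutions have zero defect, so the condition is necessary. Conversely, let $u\in L^2$ and choose a regular pair $\theta$ with $\Delta_{f+u}(\theta)<\infty$. Test the two suprema with the initial value of $\theta_\varepsilon$ and with $(\theta_\varepsilon,\eta_\varepsilon)$. By Lemma 1 the initial term cancels $(\theta_\varepsilon^*-\theta^*,\theta-\theta_\varepsilon)$, leaving
$$(u+\varepsilon\theta_\varepsilon,\ \theta_\varepsilon-\theta)\le\Delta_{f+u}(\theta).$$
Hence
$$(u,\theta_\varepsilon)\le\Delta_{f+u}(\theta)+(u,\theta)+\varepsilon\|\theta\|^2/4 .$$
Since $u$ is arbitrary, the uniform boundedness principle shows that $(\theta_\varepsilon)_{\varepsilon\le1}$ is bounded.

**Step 3: Theorem C(ii).** By Lemma 1, every regular pair satisfies
$$\mathbb E\int_0^\infty Q(\theta,\theta^*)\,dt=q(v_0).\tag{5}$$
For the difference of two solutions this gives $\nu\|\hat v\|^2\le0$. So $\hat v=0$, and hence $\hat Z=0$.

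For existence, let $S$ be the quantity attached to $\theta_\varepsilon$. Lemma 4 gives $S\le C(1+\|v_\varepsilon\|)$ for small $\varepsilon$. The pair $(\theta_\varepsilon-\theta^\circ,\eta_\varepsilon-\eta^\circ)$ is within $C+\varepsilon S$ of $(\theta_\varepsilon,\theta_\varepsilon^*)$ in $L^2\times L^2$. As in (4), $q(x,y)\le C(1+|x|+|y|)$ for $x\in\Phi(y)$. Since $Q$ is a bounded quadratic form, (5) yields
$$\nu\|v_\varepsilon-v^\circ\|^2\le C(1+\varepsilon S)(1+S).$$
Thus $S^2\le C(1+S+\varepsilon S^2)$, and $S$ is bounded for small $\varepsilon$. This proves Theorem C.

Theorem B is the case $\alpha_1=\alpha_2=0$, after the reduction to $K=0$. ∎

## 4. Proof of Theorem A

### 4.1 An energy inequality

The following lemma replaces Lemma 1 when $\theta^*$ is not square integrable. The localization follows the proof of the Ansel–Stricker lemma in [6].

**Lemma 5.** Let $\theta\in L^2$ be an Itô pair. Let $P,c\ge0$ be processes such that $P+\int_0^\cdot c\,dt$ is a càdlàg supermartingale. Suppose that $\varphi:=c+\langle\theta^*,\theta\rangle\ge0$, and that $P+\langle X,Y\rangle$ is bounded below by a martingale. Then
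$$\mathbb E\int_0^\infty\varphi\,dt\le P_0+\langle X_0,Y_0\rangle .$$

*Proof.* Choose a martingale $m$ with $\Pi=P+\langle X,Y\rangle+m\ge0$. The predictable sets $\Gamma_j=\{|\theta^*|+|Z|\le j\}$ increase to the whole space. Put $\Pi^j=\Pi_0+\int1_{\Gamma_j}d\Pi$. By dominated convergence for stochastic integrals, $\Pi^j\to\Pi$ locally uniformly in probability.

On $\Gamma_j$ the integrands of $X$ and $Y$ are bounded. So the product rule shows that
$$\int1_{\Gamma_j}\,d\big(\langle X_t,Y_t\rangle\big)+\int1_{\Gamma_j}\langle\theta^*,\theta\rangle\,dt$$
is a local martingale. Therefore $\Pi^j+\int1_{\Gamma_j}\varphi\,dt$ is a local supermartingale.

Let $\tau_j=\inf\{t:|\Pi^j_t-\Pi_t|>1\}$, so that $\tau_j\to\infty$ in probability. Before $\tau_j$ we have $\Pi^j\ge-1$. At $\tau_j$,
$$\Pi^j_{\tau_j}\ge-1+\Pi_{\tau_j-}+1_{\Gamma_j}(\Pi_{\tau_j}-\Pi_{\tau_j-})\ge-1 .$$
The local supermartingale stopped at $\tau_j$ is thus bounded below, and is a supermartingale. Fatou's lemma as $j\to\infty$ gives
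$$\mathbb E\Pi_T+\mathbb E\int_0^T\varphi\,dt\le\Pi_0 .$$
Finally, $\mathbb E\Pi_T\ge m_0-\mathbb E|v_T|^2$. Let $T\to\infty$ along a sequence with $\mathbb E|v_T|^2\to0$. ∎

### 4.2 Approximation

Let $\mu=\min\mu_i$. Equation (1) has the form
$$\theta^*=\mu\theta+B(\theta)-f,\qquad X_0\in\Phi(Y_0),\tag{6}$$
with $f=-F(\cdot,0)$. Here $B(t,\omega,\cdot)$ is continuous and monotone, $B(0)=0$, and
$$\rho_R:=\sup_{|p|\le R}|B(p)|\in L^2([0,T]\times\Omega)\qquad\text{for all }R,T.$$
In Sections 4.2–4.4, $B$ is any such map and $f$ is any element of $L^2$.

Monotonicity between $\xi$ and $RB(\xi)/|B(\xi)|$ gives
$$R|B(\xi)|\le\langle B(\xi),\xi\rangle+\rho_R(|\xi|+R).\tag{7}$$

Let $B_k$ be the pointwise Yosida approximation of $B$ with parameter $1/k$. By Theorem B, equation (6) with $B_k$ in place of $B$ has a unique regular solution $\theta^k=\mathcal R_kf$. By Lemma 1, $\mathcal R_k$ is $1/\mu$-Lipschitz. Put
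$$\beta^k=B_k(\theta^k),\qquad\xi^k=\theta^k-\beta^k/k,\qquad e^k=\langle\beta^k,\xi^k\rangle .$$
Then $\beta^k=B(\xi^k)$, $|\xi^k|\le|\theta^k|$ and $e^k\ge0$. Lemma 1 and (4) give
$$\mu\|\theta^k\|^2+\mathbb E\int_0^\infty e^k\,dt+\frac{\|\beta^k\|^2}{k}\le(f,\theta^k)+C(1+|v_0^k|).\tag{8}$$
Condition the equations between $s$ and $t$ on $\mathcal F_s$, and average over $t\in[s,s+1]$. With (7), this gives
$$\mathbb E|v^k_s|\le\mathbb E\int_s^{s+1}(|v^k|+|\theta^{k*}|)\,dt\le C_{s,R}(1+\|\theta^k\|)+\frac1R\,\mathbb E\int_0^\infty e^k\,dt .$$
Insert this in (8) with $s=0$ and $R$ large. We conclude that:

- $\theta^k$ is bounded in $L^2$, and $e^k$ is bounded in $L^1(\mathbb R_+\times\Omega)$;
- $\xi^k-\theta^k\to0$ in $L^2$;
- $\sup_k\mathbb E|v_s^k|<\infty$ for every $s$.

Moreover, (7) gives $\iint_\Gamma|\beta^k|\le C/R+C_{R,T}\|1_\Gamma\rho_R\|$ for $\Gamma\subset[0,T]\times\Omega$. So $(\beta^k)$ is uniformly integrable on $[0,T]\times\Omega$.

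### 4.3 The weak limit is an Itô pair

Over a finite measure, bounded uniformly integrable sets in Hilbert-valued $L^1$ are relatively weakly compact [7, IV.2]. We can therefore pass to a subsequence along which $v_0^k\to v_0$, $\theta^k\rightharpoonup\theta$ in $L^2$, and
$$\beta^k\rightharpoonup\beta,\qquad w^k:=1\wedge|\theta^k-\theta|^2\rightharpoonup w\qquad\text{in every }L^1([0,T]\times\Omega).$$

A tilde will denote finite convex combinations $\tilde A^k=\sum_{j\ge k}\lambda^k_jA^j$, with the same weights for all quantities. By Mazur's lemma we choose the weights so that $\tilde\theta^k,\tilde\xi^k\to\theta$ in $L^2$, and $\tilde\beta^k\to\beta$, $\tilde w^k\to w$ in every $L^1([0,T]\times\Omega)$. We may assume that these limits also hold a.e.

Put $\theta^*=(g,-b,-\sigma):=\mu\theta+\beta-f$. Then $\tilde Y^k$ converges to $Y_0-\int g\,dt+\int Z\,dM$ locally uniformly in probability. The martingales
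$$m^k=\int\tilde\sigma^k\,dM=\tilde X^k-\tilde X^k_0-\int\tilde b^k\,dt$$
are Cauchy in $L^1([0,T+1]\times\Omega)$. Since $\mathbb E|m^k_t-m^j_t|$ is nondecreasing in $t$, the variables $m^k_T$ are Cauchy in $L^1(\Omega)$. So $m^k$ converges to a martingale $m$, in $L^1$ at each time and locally uniformly in probability.

Every local martingale in our filtration is a stochastic integral [12, III.4.34], so $m=\int\sigma'\,dM$. We claim that $\sigma'=\sigma$. Burkholder's inequality [5], applied along partitions, gives
$$\lambda\,\mathbb P\big([m^k-m]_T^{1/2}>\lambda\big)\le C\,\mathbb E|m^k_T-m_T| .$$
Along a subsequence, therefore, $\sum_k[m^k-m]_T<\infty$ a.s. for all $T$. The Brownian integrands then converge a.e., and the jump integrands converge at every atom of $N$, almost surely. The set where the latter convergence fails is predictable, so it is $dt\otimes\pi\otimes\mathbb P$-null. Since also $\tilde\sigma^k\to\sigma$ in $\mathcal Z$ a.e., the claim follows.

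Thus $\theta$ is an Itô pair with associated process $\theta^*$, and $\int\sigma\,dM$ is a martingale. Also $X_0\in\Phi(Y_0)$, because the graph of $\Phi$ is closed. We may assume that $\tilde v^k\to v$ locally uniformly a.s.

### 4.4 A criterion for the limit to be a solution

Put $\Xi_t=\mathbb E_t\int_t^\infty\frac{|f|^2}{4\mu}\,ds$ and
$$c^k=\langle\theta^{k*},\theta^k\rangle+\frac{|f|^2}{4\mu}=\mu\Big|\theta^k-\frac f{2\mu}\Big|^2+\langle\beta^k,\theta^k\rangle\ge0 .$$
By Lemma 1,
$$P^k_t:=\langle X^k_t,Y^k_t\rangle+\Xi_t=\mathbb E_t\int_t^\infty c^k\,ds\ge0 .\tag{9}$$
Let $c=\liminf\tilde c^k$, and let $P^\circ_t=\liminf\tilde P^k_t$ for rational $t$. By the conditional Fatou lemma, $P^\circ_t+\int_0^tc\,ds$ is a nonnegative supermartingale indexed by the rationals. Let $P$ be the process of right limits of $P^\circ$. Then $P\ge0$, the process $P+\int c\,dt$ is a càdlàg supermartingale, and
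$$P_0\le P_0^\circ=\langle X_0,Y_0\rangle+\Xi_0 .$$

**Lemma 6.** Suppose that $P-\langle X,Y\rangle$ is bounded below by a martingale. Then $\theta$ is an admissible solution of (6), and $\theta^k\to\theta$ in measure on every $[0,T]\times\Omega$.

*Proof.* For every $p\in H$, monotonicity gives
$$\langle\beta^j,\theta^j\rangle\ge\langle\beta^j,\xi^j\rangle\ge\langle\beta^j,p\rangle+\langle B(p),\xi^j-p\rangle .$$
Also
$$\Big|\theta^j-\frac f{2\mu}\Big|^2\ge\Big|\theta-\frac f{2\mu}\Big|^2+2\Big\langle\theta-\frac f{2\mu},\theta^j-\theta\Big\rangle+w^j .$$
The right sides are affine in $(\beta^j,\xi^j,\theta^j,w^j)$. Taking convex combinations and limits, we get
$$c-\langle\theta^*,\theta\rangle\ge\frac{|f|^2}{4\mu}+\mu w+\delta,\qquad\delta:=\sup_{p\in H}\langle B(p)-\beta,\theta-p\rangle\ge0 .$$

Apply Lemma 5 to the pair $(X,-Y)$. This changes the signs of both $\langle X,Y\rangle$ and $\langle\theta^*,\theta\rangle$. We obtain
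$$\Xi_0+\mathbb E\int_0^\infty(\mu w+\delta)\,dt\le P_0-\langle X_0,Y_0\rangle\le\Xi_0 .$$
Hence $w=\delta=0$ a.e.

Take $p=\theta-sh$ in $\delta$ and let $s\downarrow0$. This gives $\langle B(\theta)-\beta,h\rangle\le0$ for all $h\in H$. So $\beta=B(\theta)$, and $\theta$ solves (6).

Since $0\le w^k\rightharpoonup0$, we have $\theta^k\to\theta$ locally in measure. By (9) and right continuity,
$$\langle X_t,Y_t\rangle\ge-\Xi_t\ge-\mathbb E_t\int_0^\infty\frac{|f|^2}{4\mu}\,ds .$$
So $\theta$ is admissible. ∎

### 4.5 Proof of part (i)

**Step 1: $B$ deterministic, $f\in L^2$ arbitrary.** Fix $s\ge0$ and $p\in\mathbb R^n$. By Theorem B, the equation
$$\theta^*=\mu\theta+B_k(\theta)\ \text{ on }[s,\infty),\qquad X_s+Y_s=p,$$
has a unique regular solution in the filtration generated by the increments of the noise after $s$. Its value at time $s$ is a nonrandom pair $(x^k(s,p),y^k(s,p))$ with sum $p$. This pair vanishes for $p=0$.

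For two values of $p$, Lemma 1 gives $\langle\hat x^k,\hat y^k\rangle\ge0$. So $x^k$ and $y^k$ are $1$-Lipschitz in $p$. By a diagonal argument, we may start from a subsequence along which they converge for all rational $s$ and all $p$. The limits $x(s,p)$, $y(s,p)$ are Lipschitz in $p$. We may also arrange that
$$\sum_k|x^k(s,p)-x(s,p)|<\infty\qquad\text{for all rational }(s,p).\tag{10}$$
This subsequence does not depend on $f$.

The solution just constructed is also a regular pair on $[s,\infty)$ in the original filtration. Its difference from $\theta^k$ satisfies
$$\langle\hat\theta^*,\hat\theta\rangle\ge\mu|\hat\theta|^2-|f||\hat\theta|\ge-|f|^2/(4\mu).$$
Lemma 1 gives $\langle X^k_s-x^k,Y^k_s-y^k\rangle\ge-\Xi_s$. Equivalently,
$$P^k_s\ge\langle X^k_s,y^k\rangle+\langle x^k,Y^k_s\rangle-\langle x^k,y^k\rangle .$$

Let $(s,p)$ be rational. By (10) and the bound on $\mathbb E|v_s^k|$, replacing $(x^k,y^k)$ by $(x,y)$ on the right causes an error that tends to zero a.s. Taking convex combinations and limits gives
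$$P^\circ_s\ge\langle X_s,Y_s\rangle-\langle X_s-x(s,p),\ Y_s-y(s,p)\rangle .$$
By continuity, this holds almost surely for all $p$ simultaneously. Choose $p=X_s+Y_s$. Then $Y_s-y=-(X_s-x)$, and so $P^\circ_s\ge\langle X_s,Y_s\rangle$.

Taking right limits gives $P\ge\langle X,Y\rangle$. Hence Lemma 6 applies.

**Step 2: random fluctuations.** Assume (D). For a.e. $t$, define
$$\bar F(t,\theta)=\mathbb E[F(t,\theta)-F(t,0)],$$
and put $\bar F(t,\theta)=\mu\theta$ at the remaining times. By dominated convergence, $\bar F$ is continuous in $\theta$. So $\bar B=\bar F-\mu I$ is a deterministic map of the kind considered in Section 4.2. By (D),
$$|F-\bar F|\le2C|\theta|+a_t+2\mathbb Ea_t .\tag{11}$$
Hence $D\theta=F(\cdot,\theta)-\bar F(\cdot,\theta)$ defines a continuous map $L^2\to L^2$, bounded on bounded sets.

Let $\mathcal R_k$ be the solution maps for $\bar B$, along the subsequence from Step 1. They are equi-Lipschitz and pointwise bounded, and $L^2$ is separable. So along a further subsequence, $\mathcal R_kf\rightharpoonup\mathcal Rf$ for every $f$.

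Step 1 applies to every subsequence of this one. Therefore $\mathcal Rf$ is an admissible solution of
$$\theta^*=\bar F(\theta)-f,\qquad X_0\in\Phi(Y_0),$$
and $\mathcal R_kf\to\mathcal Rf$ locally in measure.

For two forcing terms $f,f'$, Lemma 1 gives
$$\mu\|\hat\theta^k\|^2+\mathbb E\int_0^\infty\langle\bar B(\xi^k)-\bar B(\xi'^k),\xi^k-\xi'^k\rangle\,dt\le(\hat f,\hat\theta^k).$$
Put $\theta=\mathcal Rf$ and $\theta'=\mathcal Rf'$. By convergence in measure and Fatou's lemma,
$$0\le\mathbb E\int_0^\infty\langle\bar F(\theta)-\bar F(\theta'),\hat\theta\rangle\,dt\le(\hat f,\hat\theta).$$
Thus $\mathcal R$ is monotone. It is also Lipschitz and everywhere defined, so $\mathcal R^{-1}$ is maximal monotone. The same inequality gives
$$(\hat f+D\theta-D\theta',\hat\theta)\ge\mathbb E\int_0^\infty\langle F(\theta)-F(\theta'),\hat\theta\rangle\,dt\ge\mu\|\hat\theta\|^2 .$$

By Lemma 3, $\mathcal R^{-1}+D$ is maximal and strongly monotone, hence onto. So there is $\theta$ with $\theta=\mathcal R(-D\theta)$. This pair is admissible and satisfies $\theta^*=\bar F(\theta)+D\theta=F(\theta)$. ∎

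### 4.6 Proof of part (ii)

Write (1) in the form (6), with $B$ random. Let $\mathcal C_t\subset\mathbb R^{2n}\times\mathbb R^{2n}\times\mathbb R_+$ be the closed convex hull of all triples
$$\big(p^\flat,\ B(t,\omega,p)^\flat,\ \ell\big),\qquad\omega\in\Omega,\quad p\in H,\quad\ell\ge\langle B(t,\omega,p),p\rangle+|p|^2+a_t(\omega)^2 .$$
This set is deterministic. Condition (U) implies
$$\langle v,u'\rangle+\langle v',u\rangle\le C(\ell+\ell')\qquad\text{for }(v,u,\ell),(v',u',\ell')\in\mathcal C_t .\tag{12}$$
Indeed, the inequality holds for the generating triples, and it is affine in each triple separately.

Call an Itô pair *tame* if:

- $\theta\in L^2$ and $\int\sigma\,dM$ is a martingale;
- $\theta^*=\mu\theta+\beta-f$, with $\beta\in L^1([0,T]\times\Omega)$ for all $T$;
- $(v_t,\beta_t^\flat,\ell_t)\in\mathcal C_t$ a.e., for some $\ell\in L^1(\mathbb R_+\times\Omega)$.

**Lemma 7.** For two tame pairs, $\langle X,Y'\rangle+\langle X',Y\rangle$ is bounded above by a martingale.

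*Proof.* Fix $s$. In this proof a bar denotes $\mathbb E_s$, with jointly measurable versions. For $t\ge s$,
$$\bar X_t=X_s+\int_s^t\bar b\,dr,\qquad\bar Y_t=Y_s-\int_s^t\bar g\,dr .$$
So $h(t)=\langle\bar X_t,\bar Y'_t\rangle+\langle\bar X'_t,\bar Y_t\rangle$ is absolutely continuous, and
$$-\frac{dh}{dt}=\langle\bar v,\ \mu\bar v'+\bar\beta'^\flat-\bar f^\flat\rangle+\langle\bar v',\ \mu\bar v+\bar\beta^\flat-\bar f^\flat\rangle .$$
Conditional expectation preserves the closed convex set $\mathcal C_t$. By (12) and Jensen's inequality, $-dh/dt\le\mathbb E_s\Lambda_t$, where
$$\Lambda=C(\ell+\ell'+|v|^2+|v'|^2+|f|^2)\in L^1(\mathbb R_+\times\Omega).$$
Since $\mathbb E|h(T)|\le\mathbb E|v_T|^2+\mathbb E|v'_T|^2\to0$ along a sequence, we get
$$\langle X_s,Y'_s\rangle+\langle X'_s,Y_s\rangle=h(s)\le\mathbb E_s\int_0^\infty\Lambda\,dt .$$
By right continuity this holds for all $s$ simultaneously. ∎

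*Existence.* Put $\ell^k=e^k+|\xi^k|^2+a^2$. This sequence is bounded in $L^1$, and $(\xi^{k\flat},\beta^{k\flat},\ell^k)\in\mathcal C_t$. So the limit pair of Section 4.3 is tame, with $\ell=\liminf\tilde\ell^k$. By Lemma 7, $\langle X,Y\rangle$ is bounded above by a martingale. Since $P\ge0$, Lemma 6 applies.

*Uniqueness.* Let $\theta$ be an admissible solution. Apply Lemma 5 with $P=\Xi$ and $c=|f|^2/(4\mu)$. Then
$$\varphi=\mu|\theta-f/(2\mu)|^2+\langle B(\theta),\theta\rangle$$
is integrable. By (7), $B(\theta)\in L^1([0,T]\times\Omega)$ for all $T$. So $\theta$ is tame.

For two admissible solutions, Lemma 7 now shows that
$$\langle\hat X,\hat Y\rangle=\langle X,Y\rangle+\langle X',Y'\rangle-\langle X,Y'\rangle-\langle X',Y\rangle$$
is bounded below by a martingale. Lemma 5, applied to the difference with $P=c=0$, gives
$$\mu\|\hat\theta\|^2\le\langle\hat X_0,\hat Y_0\rangle\le0 .\qquad∎$$

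### 4.7 Proof of part (iii)

Write $\mathcal E,\mathcal E'$ for the two terms on the right of (U). Since $\mathcal E\ge\mu|\theta|^2+a^2$, any part of $(b,g)$ bounded by $C(|\theta|+a)$ contributes at most $C(\mathcal E+\mathcal E')$ to the left side. This proves (a).

In case (c), $\mathcal E$ also dominates a positive multiple of $|x|^p+|y|^q$. Young's inequality then controls the remaining terms.

In case (b), replace $a_t$ by $a_t+2\mathbb Ea_t$. Monotonicity of $\bar F$ and (11) give
$$\langle\bar F(\theta),\theta'\rangle+\langle\bar F(\theta'),\theta\rangle\le\langle\bar F(\theta),\theta\rangle+\langle\bar F(\theta'),\theta'\rangle\le C(\mathcal E+\mathcal E').$$
By (11) and the bound on $\sigma$, the left side differs from that of (U) by at most $C(\mathcal E+\mathcal E')$. ∎

## 5. Examples and sharpness

### 5.1 Hypothesis (G) only restricts growth at $z=0$

Let $F$ be progressive, continuous and monotone, with $|F(t,v,0)|\le C|v|+a_t$. Put $u=F(\theta)^\flat$. Monotonicity between $\theta$ and $(u/(2C),0)$ gives
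$$\frac{|u|^2}{2C}\le(|u|+|\sigma|)|\theta|+\Big(\frac{|u|}2+a\Big)\Big(|\theta|+\frac{|u|}{2C}\Big).$$
Hence $|u|\le C'(|\theta|+|\sigma|+a)$, and (G) holds.

For example, take $n=d=1$, no jumps, and any $h\in C^1(\mathbb R)$ with $h(0)=0$. Put
$$g=2x+h(z),\qquad b=-y,\qquad\sigma=-\int_0^zh'(r)^2\,dr .$$
By Cauchy–Schwarz, $\hat h^2\le-\hat\sigma\hat z$. So (M) holds with $\mu_1=\mu_2=1$ and $\mu_3=0$. Theorem B applies for $|K|<2$, with any additive forcing in $L^2_K$, however fast the driver grows in $z$.

### 5.2 The range of weights is optimal

Take $n=1$, $\kappa=\sqrt{\mu_1\mu_2}$ and $F=(\mu_1x,\ \mu_2y-\phi(t),\ \mu_3z)$, with $\phi\in L^2_K$ deterministic. For a solution in $L^2_K$, the functions $u_\pm=\sqrt{\mu_1}\,\mathbb EX\pm\sqrt{\mu_2}\,\mathbb EY$ lie in $L^2_K$ and satisfy
$$u_\pm'=\mp\kappa u_\pm+\sqrt{\mu_1}\,\phi .$$

- If $K\ge2\kappa$, take $\phi=0$ and $X_0=1$. Integrability forces $u_+=u_-=0$, so there is no solution.
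- If $K=-2\kappa$, take $\phi=e^{\kappa t}/(1+t)$. Then $e^{-\kappa t}u_-(t)=u_-(0)+\sqrt{\mu_1}\log(1+t)$ is not square integrable, so there is no solution.
- If $K<-2\kappa$, take $\phi=0$ and $X_0=0$. Both $0$ and $(\sqrt{\mu_2}\sinh\kappa t,\ -\sqrt{\mu_1}\cosh\kappa t,\ 0)$ are regular solutions.

Thus unique solvability can fail for every $|K|\ge K_*$.

### 5.3 Uniqueness fails in the whole space $L^2_K$

Consider
$$dX=-Y\,dt-(Z+Z^3)\,dW,\qquad dY=-X\,dt+Z\,dW,\qquad X_0=0 .$$
This system satisfies (M) with $\mu_i=1$, as well as (D), (U) and (G). For $|K|<2$, its only admissible solution is zero. We construct a second solution in $L^2_K$.

For $t<1$ put $\zeta_t=(1-t)^{-1/6}$ and
$$m_t=1-\int_0^te^{-s}(2\zeta_s+\zeta_s^3)\,dW_s .$$
The quadratic variation of $m$ diverges as $t\uparrow1$. So its first zero $\tau$ satisfies $\tau<1$ a.s. Set $Z=\zeta1_{[0,\tau]}$ and $V_t=e^tm_{t\wedge\tau}$. Both vanish after time $1$. Both lie in $L^2$, since $\zeta\in L^2(0,1)$ and $\mathbb EV_t^2\le C(1+|\log(1-t)|)$ for $t<1$.

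Define $Y$ by
$$dY=-(Y+V)\,dt+Z\,dW,\qquad Y_0=-1,$$
and put $X=V+Y$. Since $dV=V\,dt-(2Z+Z^3)\,dW$, the triple $(X,Y,Z)$ solves the system. For $t\ge1$ we have $X_t=Y_t=e^{1-t}Y_1$. So this nonzero solution belongs to $L^2_K$ for every $K<2$.

Some restriction on the solution class, such as admissibility, is therefore necessary once superlinear growth is allowed.

## References

1. E. Bayraktar, X. Zhang, Solvability of infinite horizon McKean–Vlasov FBSDEs in mean field control problems and games, *Appl. Math. Optim.* 87 (2023).
2. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
3. H. Brezis, M. Crandall, A. Pazy, Perturbations of nonlinear maximal monotone sets in Banach space, *Comm. Pure Appl. Math.* 23 (1970).
4. H. Brezis, A. Haraux, Image d'une somme d'opérateurs monotones et applications, *Israel J. Math.* 23 (1976).
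5. D. L. Burkholder, Martingale transforms, *Ann. Math. Statist.* 37 (1966).
6. M. De Donno, M. Pratelli, On a lemma by Ansel and Stricker, *Séminaire de Probabilités XL*, Springer, 2007.
7. J. Diestel, J. J. Uhl, *Vector Measures*, AMS, 1977.
8. S. Fitzpatrick, Representing monotone operators by convex functions, *Proc. Centre Math. Anal. Austral. Nat. Univ.* 20 (1988).
9. H. Föllmer, D. Kramkov, Optional decompositions under constraints, *Probab. Theory Related Fields* 109 (1997).
10. Y. Hu, On the solution of forward–backward SDEs with monotone and continuous coefficients, *Nonlinear Anal.* 42 (2000).
11. T. Hua, P. Luo, Infinite horizon McKean–Vlasov FBSDEs and applications to mean field control problems, arXiv:2403.14396.
12. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
13. M. Keyworth, A class of coupled forward-backward systems under general filtrations, arXiv:2611.27662.
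14. Y. Kobayashi, Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups, *J. Math. Soc. Japan* 27 (1975).
15. S. Peng, Y. Shi, Infinite horizon forward–backward stochastic differential equations, *Stochastic Process. Appl.* 85 (2000), 75–92.
16. A. Răşcanu, E. Rotenstein, The Fitzpatrick function: a bridge between convex analysis and multivalued stochastic differential equations, arXiv:0809.4447.
17. Y. Shi, H. Zhao, Forward–backward stochastic differential equations on infinite horizon and quasilinear elliptic PDEs, *J. Math. Anal. Appl.* 485 (2020).
18. Q. Wei, Y. Xu, Infinite horizon linear quadratic mean field problems with common noise and regime switching via conditional McKean–Vlasov FBSDEs, arXiv:2511.17023.
19. Q. Wei, Y. Xu, Z. Yu, Infinite horizon mean-field linear quadratic optimal control problems with jumps and the related Hamiltonian systems, arXiv:2311.07018.
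20. Q. Wei, Z. Yu, Infinite horizon forward-backward SDEs and open-loop optimal controls for stochastic linear-quadratic problems with random coefficients, *SIAM J. Control Optim.* 59 (2021), 2594–2623.
21. J. Yong, Finding adapted solutions of forward–backward stochastic differential equations: method of continuation, *Probab. Theory Related Fields* 107 (1997), 537–572.
22. Z. Yu, Infinite horizon jump-diffusion forward-backward stochastic differential equations and their application to backward linear-quadratic problems, *ESAIM Control Optim. Calc. Var.* 23 (2017), 1331–1359; arXiv:1608.05688.
23. M. Zhang, Existence of solutions of multivalued FBSDE with continuous monotone coefficients, *Acta Sci. Natur. Univ. Sunyatseni* 50(4) (2011), 7–10.
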